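\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\bF}{\bar F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bm}{\mathbf m}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\begin{document}
\title{Quality Selection in Two-Sided Markets:\\ Exact Demand Conditions and Arbitrary Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform chooses which sellers to admit and what to reveal about their quality. Light, Johari and Weintraub showed that a single tier of sellers maximizes revenue if supply is ample and $F(m)m$ is strictly convex, where $F$ is the distribution of buyer types. We show that this convexity assumption consists of two halves, each of which exactly characterizes a different conclusion. Convexity below the monopoly price is necessary and sufficient for their theorem, and holds for every Myerson-regular distribution. When it fails, we find the exact worst-case loss from a single tier. Convexity above the monopoly price lets us remove the supply assumption in their demand-constrained market: it is optimal to ban the sellers below a threshold and reveal everything known about the others. Under a mild tail condition, this half is necessary for the conclusion to hold at all supply elasticities. For each fixed supply elasticity of at least one we find the exact, weaker condition. With exponential, gamma, Weibull or lognormal types, threshold disclosure is optimal in every market if and only if the elasticity of supply is at most one.
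\end{abstract}

\section{Introduction}

A marketplace that has learned about its sellers must decide whom to admit and what to tell buyers. Light, Johari and Weintraub (2024), henceforth LJW, recast this decision as a price discrimination problem in which equilibrium restricts the available menus. Their main theorem gives two conditions under which one price-quality pair maximizes revenue. The first is that $F(m)m$ is strictly convex on the whole support of the type distribution $F$. The second is a regularity condition on the feasible menus, which in the market means that supply is ample. The first condition excludes the exponential, gamma, Weibull and lognormal distributions. The second excludes markets in which the best sellers are scarce.

In this paper we make the first condition exact and then remove the second. Let $m^*$ be the monopoly price of a good of unit quality.

First, a one-pair menu is optimal for every regular constraint set if and only if $F(m)m$ is convex \emph{below} $m^*$ (Theorem \ref{t1}). This covers every distribution with a nondecreasing virtual value, and every convex-concave distribution in the sense of LJW. For all other distributions we compute the exact fraction of optimal revenue that one pair guarantees. The characterization carries over to the market in which sellers choose quantities (Theorem \ref{t2}).

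Second, we allow arbitrary supply. We work in the demand-constrained market of LJW, where the platform sets prices and supply must cover demand. If $F(m)m$ is convex \emph{above} $m^*$, it is optimal to ban the sellers below a threshold and give each remaining class of sellers its own tier (Theorem \ref{t3}). This policy beats all other information structures, including randomized ones. A single tier is optimal exactly when the best class can serve the monopoly demand alone. Thus the demand assumption of LJW by itself determines the form of the optimal policy, and their single tier is a boundary case.

Third, we show that convexity above $m^*$ is necessary if the result is to hold at every supply elasticity. For each fixed elasticity of at least one, we find a necessary and sufficient condition on $F$ (Theorem \ref{t4} and Corollary \ref{c3}). For smaller elasticities our necessary and sufficient conditions differ, but both hold whenever the elasticity of the density is nonincreasing.

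Section \ref{s2} gives an example. Section \ref{s3} treats the price discrimination problem. Section \ref{s4} describes information structures and the market, and Section \ref{s5} states our results for it. Section \ref{s6} concludes. Proofs are in the Appendix. We number the results of LJW as in their arXiv version.

\subsection{Related Literature}

\noindent\textbf{Information design.} The models are those of LJW, and the Jensen step in our Theorem \ref{t1} adapts theirs. Hopenhayn and Saeedi (2023) study how disclosure divides surplus between buyers and sellers in a competitive market. Our proof of Theorem \ref{t3} shows that the shadow value of a seller is convex in her quality. Certifying a disclosure policy by a convex function is an idea of Dworczak and Martini (2019). Here that function depends on all equilibrium prices, and the work lies in proving that it is convex.

\noindent\textbf{Nonlinear pricing.} Buyers have the preferences of Mussa and Rosen (1978). Convexity of $F(m)m$ is known as decreasing marginal revenue (Devanur, Haghpanah and Psomas, 2020), and concavifying revenue in the price is the ironing used by Fiat et al.\ (2016). With a \emph{fixed} inventory of qualities, revenue is linear in the allocation and pooling is governed by the ironing of Myerson (1981). See Loertscher and Muir (2022), Kleiner, Moldovanu and Strack (2021), and Bergemann, Heumann and Morris (2022). In our market the inventory responds to prices, so the problem is nonlinear. Myerson regularity then no longer rules out pooling.

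\noindent\textbf{Two-sided market platforms.} Liu, Ma and Xiao (2026) study menus when providers choose quality and the platform sets separate prices and wages. Their problem separates across qualities. Ours does not, because one price serves both sides of each tier. Agrawal, Feng and Tang (2026) study simple disclosure rules that are approximately optimal across market environments.

\section{A Simple Motivating Model}\label{s2}

Let buyer types be uniform on $[0,1]$, so that $F(m)m$ is strictly convex and $m^*=1/2$. A type $m$ buyer values quality $q$ at $mq$. At price $p$, sellers of quality $1$ supply $4p/9$ and sellers of quality $2$ supply $p/6$.

If only the better sellers are admitted, the market clears at price $3/2$ and revenue is $0.375$. Every other single tier has average quality at most $14/11$ and earns less than $0.32$. If the two classes are listed separately, the prices $0.54$ and $1.32$ clear the market and revenue is $0.42$. So scarcity overturns the single-tier conclusion even under uniform demand.

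These prices are optimal, and they exclude more buyers than a monopolist would. A cheaper low tier drags down the price of the high tier, and with it the supply of the best sellers. This feedback is absent with a fixed inventory. It can also make pooling profitable, because pooling intermediate classes can raise the prices above them. Section \ref{s5} identifies when this happens.

\section{A Constrained Price Discrimination Problem}\label{s3}

\subsection{Preliminaries}

\noindent\textbf{Buyers.} There is a unit mass of buyers. Type $m$ obtains $mq-p$ from the pair $(p,q)$ and zero from not buying. Types have distribution $F$ with density $f$ and support $[a,b]$, where $0\le a<b\le\infty$. Write
\[
\bF=1-F,\qquad R(m)=m\bF(m)\quad(m\ge0).
\]
We assume that $R(m)\to0$ as $m\to\infty$, and let $m^*$ be the smallest maximizer of $R$. Convexity of $F(m)m$ is the same as concavity of $R$.

\noindent\textbf{Menus.} A menu is a finite set of pairs with positive qualities. As in LJW, pairs without demand are discarded. A menu with $k$ pairs is \emph{$k$-separating}. Order its pairs by quality and set $p_0=q_0=0$. The \emph{cutoffs} $m_i=(p_i-p_{i-1})/(q_i-q_{i-1})$ increase in $i$, and pair $i$ has demand $D_i=F(m_{i+1})-F(m_i)$, where $m_{k+1}=b$. Summation by parts gives the revenue
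\begin{equation}\label{rev}
\pi(C)=\sum_i p_iD_i=\sum_i(q_i-q_{i-1})R(m_i).
\end{equation}

\noindent\textbf{Constraint sets.} The platform maximizes $\pi$ over a nonempty set $\cC$ of menus. We view the set $\cC_1$ of its $1$-separating menus as a subset of $\mathbb R^2$. A pair is \emph{maximal} in $\cC_1$ if no other pair in $\cC_1$ is weakly larger in both coordinates.

\begin{definition}
The set $\cC$ is \emph{regular} if (R1) the top pair of every menu in $\cC$ is weakly smaller in both coordinates than some pair in $\cC_1$, and (R2) a highest-priced pair $(p,q)\in\cC_1$ satisfies $p\le qm^*$.
\end{definition}

\subsection{Optimality of $1$-Separating Menus}

Let $\hat R$ be the least concave majorant of $R$ on $[0,m^*]$, and define
\[
\rho(F)=\inf_{0<m\le m^*}\frac{R(m)}{\hat R(m)}.
\]

\begin{theorem}\label{t1}
If $\cC$ is regular and $\cC_1$ is compact, then
\[
\max_{C\in\cC_1}\pi(C)\ \ge\ \rho(F)\sup_{C\in\cC}\pi(C).
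\]
For every $F$ the constant $\rho(F)$ is best possible. In particular, all such constraint sets have an optimal $1$-separating menu if and only if $F(m)m$ is convex on $[a,m^*]$. In that case the optimal menu can be chosen maximal in $\cC_1$.
\end{theorem}

\begin{corollary}\label{c1}
The function $F(m)m$ is convex on $[a,m^*]$ in each of the following cases:

(i) $f>0$ on $(a,b)$ and the virtual value $m-\bF(m)/f(m)$ is nondecreasing;

(ii) $F(m)m$ is convex up to some point of the support and concave after it.
\end{corollary}

Theorem \ref{t1} also corrects Proposition 3 of LJW, which presents convexity on all of $(a,b)$ as necessary. The finite constraint set in the proof of that proposition need not satisfy (R2). For example, if $\bF(m)=(1-m)^3$ on $[0,1]$, then $m^*=1/4$ and $F(m)m$ is convex only on $[0,1/2]$. By Theorem \ref{t1}, every finite regular constraint set nevertheless has an optimal $1$-separating menu.

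\section{Information Structures}\label{s4}

\noindent\textbf{Sellers.} We use the first market model of LJW. A seller of quality $x$ produces $h$ units at cost $k(x)h^{\alpha+1}/(\alpha+1)$, where $\alpha>0$. At price $p$ she supplies $(p/k(x))^\eta$, where
\[
\eta=1/\alpha
\]
is the elasticity of supply. The platform's information partitions the sellers into classes $A_1,\dots,A_l$. If $G$ is the distribution of sellers, class $i$ supplies $s_ip^\eta$ units of average quality $q_i$, where
\[
s_i=\int_{A_i}k^{-\eta}\,dG,\qquad q_i=\frac1{s_i}\int_{A_i}x\,k(x)^{-\eta}\,dG(x).
\]
We call $s_i$ the \emph{capacity} of the class. A \emph{market} is a list of positive capacities and of qualities $0<q_1<\dots<q_l$. Every such list arises for some $G$ and $k$.

\noindent\textbf{Tiers.} An \emph{information structure} bans some classes and groups the others into tiers. Buyers observe only a seller's tier. A \emph{randomized} structure places a random fraction $\theta_{ij}$ of class $i$ in tier $j$, with $\sum_j\theta_{ij}\le1$ and finitely many tiers. Tier $j$ has capacity and quality
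\[
S_j=\sum_i\theta_{ij}s_i,\qquad Q_j=\frac1{S_j}\sum_i\theta_{ij}s_iq_i .
\]
The structures of LJW are those with all $\theta_{ij}\in\{0,1\}$.

\noindent\textbf{Equilibrium.} The platform posts a positive price $p_j$ for each tier, and buyers choose from the pairs $(p_j,Q_j)$. LJW consider two requirements. \emph{Market clearing} means $D_j=S_jp_j^\eta$ for all $j$. The \emph{demand-constrained} market requires only $D_j\le S_jp_j^\eta$. In both cases revenue is given by \eqref{rev}. A \emph{policy} is a structure together with prices that meet the requirement.

\section{Two-Sided Market Model: Sellers Choose Quantities}\label{s5}

\subsection{Ample Supply}

A class admitted alone has a unique clearing price. Supply is \emph{ample} if a class $i$ for which this price is highest has price at most $q_im^*$. This is the supply hypothesis of Theorem 2 of LJW. The next result concerns market clearing and nonrandomized structures.

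\begin{theorem}\label{t2}
If $F(m)m$ is convex on $[a,m^*]$, then for every $\alpha$ and every market with ample supply it is optimal to admit a single class. Otherwise, for every sufficiently small $\alpha$ there is a two-class market with ample supply in which no $1$-separating structure is optimal.
\end{theorem}

\subsection{Arbitrary Supply}

From now on the market is demand constrained, and optimality is among all policies, including randomized ones. We assume that $m^*$ is the only maximizer of $R$ and that $f$ is continuous and positive on $[m^*,b)$. Both hold if $f$ is continuous and $F(m)m$ is strictly convex, as in LJW.

\begin{definition}
A \emph{threshold policy} bans $A_1,\dots,A_{k-1}$ for some $k$, makes each of $A_k,\dots,A_l$ a separate tier, and equates supply and demand in every tier except possibly $A_k$.
\end{definition}

When $f$ is continuously differentiable on $[m^*,b)$, define
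\[
e(m)=-\frac{mf'(m)}{f(m)},\qquad
g(m)=\min\Big\{1,\ \frac{1+\eta}{f(m)}\int_1^{\infty}f(mt)\,t^{-\eta}\,dt\Big\}.
\]
Convexity of $F(m)m$ says that $e\le2$. We use two weaker conditions:
\begin{align}
e(m)g(m)&\le2 &&\text{on }[m^*,b),\tag{N}\label{N}\\
e(m)g(m)&\le2-(1-\eta)^+\big(1-g(m)\big) &&\text{on }[m^*,b).\tag{S}\label{S}
\end{align}
They coincide when $\eta\ge1$. Condition \eqref{N} tends to Myerson regularity above $m^*$ as $\eta\to0$, and to convexity of $F(m)m$ above $m^*$ as $\eta\to\infty$.

\begin{theorem}\label{t3}
Suppose that $F(m)m$ is convex on $[m^*,b)$, or that $f$ is continuously differentiable on $[m^*,b)$ and satisfies \eqref{S}. Then in every market:

(i) a threshold policy is optimal;

(ii) if $l\ge2$, a $1$-separating structure is optimal if and only if
\begin{equation}\label{top}
s_l(q_lm^*)^\eta\ge\bF(m^*).
\end{equation}
\end{theorem}

Proposition 8 of LJW obtains a single tier from \eqref{top} and strict convexity. Part (ii) shows that \eqref{top} is necessary, and part (i) says what is optimal without it. The theorem also applies to exact market clearing, up to the indivisibility of one class.

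\begin{corollary}\label{c2}
Under the hypotheses of Theorem \ref{t3}, let $A_k$ be the lowest class of an optimal threshold policy. If $A_k$ has no excess supply, this policy is also optimal under market clearing. In any case, if $k<l$, the structure $\{A_{k+1},\dots,A_l\}$ has clearing prices that earn at least the fraction $1-s_k/(s_k+\dots+s_l)$ of the optimal demand-constrained revenue.
\end{corollary}

\subsection{Necessity of the Conditions}

In this subsection we assume that $f$ is continuously differentiable on $[m^*,b)$ and that
\begin{equation}\label{tail}
mf(m)/\bF(m)\to\infty\quad\text{as }m\uparrow b.
\end{equation}
This holds, for example, if $b<\infty$ and $f$ has a positive limit at $b$.

\begin{theorem}\label{t4}
Fix $\alpha>0$. If every market has an optimal policy that pools no two classes, then \eqref{N} holds.
\end{theorem}

The profitable deviations in the proof pool fractions of classes. They need no randomization if the platform's classes are subdivided into subclasses of equal average quality.

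\begin{corollary}\label{c3}
Say that \emph{thresholds suffice at $\alpha$} if every market with cost exponent $\alpha$ has an optimal threshold policy.

(i) For $\alpha\le1$, thresholds suffice at $\alpha$ if and only if \eqref{N} holds.

(ii) Thresholds suffice at every $\alpha$ if and only if $F(m)m$ is convex on $[m^*,b)$.

(iii) If $e$ is nondecreasing on $[m^*,b)$, thresholds suffice at every $\alpha\ge1$.

(iv) If $b=\infty$, thresholds do not suffice at any $\alpha<1$.
\end{corollary}

The exponential, gamma, Weibull and lognormal distributions satisfy \eqref{tail} and have increasing $e$. For each of them, quadratic cost ($\alpha=1$) is therefore the exact boundary. With less elastic supply pooling is never needed. With more elastic supply it is strictly optimal in some markets.

\section{Conclusions}\label{s6}

The shape of demand below the monopoly price decides whether a platform with ample supply should keep one tier. Its shape above the monopoly price, together with the elasticity of supply, decides whether a platform with scarce supply should ever pool its sellers.

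Two questions remain open. For $\alpha>1$ we have not determined the exact condition between \eqref{S} and \eqref{N}; the gap contains only distributions for which $e$ fails to be nondecreasing. Under exact market clearing with scarce supply, Corollary \ref{c2} gives only an approximation when the marginal class is too large to be fully employed.

\appendix
\section{Appendix}

\subsection{Proofs of Section \ref{s3}}

\begin{proof}[Proof of Theorem \ref{t1}]
Extend $\hat R$ beyond $m^*$ by the constant $R(m^*)$. It is then a concave nondecreasing majorant of $R$ on $[0,\infty)$, and $\hat R(0)=0$ because $R(m)\le m$. Hence $H(p,q)=q\hat R(p/q)$ is nondecreasing in both arguments.

\step1 \emph{The bound.} Let $C\in\cC$ have top pair $(p_k,q_k)$. The weights $(q_i-q_{i-1})/q_k$ sum to one and average the cutoffs to $p_k/q_k$. By \eqref{rev} and Jensen's inequality, $\pi(C)\le H(p_k,q_k)$. By (R1) and compactness, some maximal $(p,q)\in\cC_1$ is weakly larger than $(p_k,q_k)$. Let $(p',q')$ be the pair in (R2). Since $p\le p'$, maximality forces $q\ge q'$, so $p\le q'm^*\le qm^*$. Therefore
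\[
\pi(\{(p,q)\})=qR(p/q)\ge\rho(F)H(p,q)\ge\rho(F)\pi(C).
\]
The maximum over $\cC_1$ is attained by continuity. If $\rho(F)=1$, applying the inequality to a maximizer gives an optimal maximal pair.

\step2 \emph{Sharpness.} Let $m\le m^*$ satisfy $R(m)<\hat R(m)$. There are $0\le u<m<v\le m^*$ and $\beta\in(0,1)$ with
\[
m=\beta u+(1-\beta)v,\qquad \hat R(m)=\beta R(u)+(1-\beta)R(v),\qquad R(v)=\hat R(v)>0.
\]
We have $u>0$, since otherwise $\hat R(m)=m\bF(v)\le R(m)$. We have $F(u)<F(v)$, since otherwise $R$ is linear on $[u,v]$. Thus
\begin{equation}\label{ex}
C=\{(\beta u,\beta),(m,1)\}
\end{equation}
has cutoffs $u$ and $v$, positive demand for both pairs, and revenue $\hat R(m)$. The set $\{C,\{(m,1)\}\}$ is regular, and its $1$-separating menu earns $R(m)$. So $\rho(F)$ is best possible.

Finally, $\rho(F)=1$ exactly when $R$ is concave on $[0,m^*]$. Since $R(m)=m$ on $[0,a]$ and $R(m)\le m$ everywhere, this is equivalent to concavity on $[a,m^*]$.
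\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
(i) Let $r$ be the virtual value, so that $R'=-fr$. Fix $m\in(a,m^*)$. Then $d=-r(m)>0$, since otherwise $R$ is nonincreasing after $m$. The function $(t+d)\bF(t)$ increases on $[0,a]$ and has derivative $f(t)(r(m)-r(t))$ on $(a,b)$. It therefore attains its maximum $\gamma$ at $t=m$. So the concave function $\gamma t/(t+d)$ majorizes $R$ and equals it at $m$, which gives $\hat R(m)=R(m)$.

(ii) On the final interval $R$ is nonnegative, convex and tends to zero, so it is nonincreasing. Hence $m^*$ lies in the first interval.
\end{proof}

\subsection{Proofs of Section \ref{s5}: Ample Supply}

\begin{proof}[Proof of Theorem \ref{t2}]
Take any clearing menu. Let its top tier have price $p$, quality $Q$, capacity $S$ and cutoff $m\ge p/Q$, and let $A_i$ be the best class in that tier. Then
\[
s_ip^\eta\le Sp^\eta=\bF(m)\le\bF(p/q_i).
\]
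So $A_i$ alone clears at a price of at least $p$, with quality $q_i\ge Q$. This proves (R1). It also shows that the highest price and all maximal pairs in $\cC_1$ are attained by single classes. Ample supply gives (R2), and Theorem \ref{t1} applies.

For the converse take the menu \eqref{ex}, with prices $p_1<p_2$ and demands $D_1,D_2$. Let $q_1=\beta$, $q_2=1$ and $s_i=D_ip_i^{-\eta}$. Separating the two classes clears the market at this menu and earns $\hat R(m)$. Now let $\eta\to\infty$. The clearing price of $A_i$ alone solves $D_i(p/p_i)^\eta=\bF(p/q_i)$, so it tends to $p_i$. Since $s_2/s_1\to0$, the pooled tier has quality tending to $\beta$ and price tending to $p_1$. The three $1$-separating revenues thus tend to $\beta R(u)$, $R(m)$ and $\beta R(u)$, all smaller than $\hat R(m)$. Supply is ample for large $\eta$ because $p_1<p_2=m<m^*$.
\end{proof}

\subsection{Proofs of Section \ref{s5}: Arbitrary Supply}

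Fix a grid of qualities $0=Q_0<Q_1<\dots<Q_n$ and write $\Delta_j=Q_j-Q_{j-1}$. A \emph{cutoff vector} $\bm$ satisfies $m^*\le m_1\le\dots\le m_n\le m_{n+1}=b$. Put
\[
p_j=\sum_{i\le j}\Delta_im_i,\quad D_j=F(m_{j+1})-F(m_j),\quad \nu_j=D_jp_j^{-\eta},\quad \pi(\bm)=\sum_j\Delta_jR(m_j).
\]
Thus $\nu_j$ is the capacity that tier $j$ needs. Call tier $j$ \emph{used} if $m_j<m_{j+1}$. If $b=\infty$ we allow infinite cutoffs, at which $R$ and $\nu_j$ vanish. The cutoff vectors form a compact set on which $\pi$ and $\nu$ are continuous. For $c\in\mathbb R^n_+$ let
\[
V(c)=\max\{\pi(\bm):\nu(\bm)\le c\}.
\]

This is the highest revenue available from tiers with qualities $Q_j$ and capacities $c_j$. Indeed, tiers of equal quality can be merged at their lowest price, and a tier without demand is represented by $m_j=m_{j+1}$. Replacing each cutoff $m_j$ by $\max\{m_j,m^*\}$ weakly raises all prices and revenue and weakly lowers all demands, so the restriction $m_1\ge m^*$ is harmless. Adding grid points with zero capacity does not change $V$.

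Let $T$ be a compact box, $c:T\to\mathbb R^n_+$ an affine map, $\ell$ a linear function, and $0\le\delta<(Q_nm^*)^{1+\eta}$. Consider the problem
\begin{equation}\label{P}
\max\Big\{\pi(\bm)-\delta\sum_j\nu_j(\bm)+\ell(\tau)\ :\ \tau\in T,\ \nu(\bm)\le c(\tau)\Big\}.\tag{P}
\end{equation}

\begin{lemma}\label{l1}
Let $(\bm,\tau)$ solve \eqref{P} with $c_j(\tau)>0$ for all $j$. Then tier $n$ is used, and there are $\lambda_1,\dots,\lambda_n\ge0$ and real numbers $w_0,\dots,w_n$ with the following properties.

(a) The point $\tau$ maximizes $\ell+\sum_j\lambda_jc_j$ on $T$, and $\lambda_j=0$ if $\nu_j<c_j(\tau)$.

(b) We have $w_0\le0$, with equality if $m_1>m^*$. We have $p_j^\eta w_j\le\lambda_j+\delta$, with equality if tier $j$ is used.

(c) Put $z_j=w_j/p_j$ and $z(m)=z_j$ on $[m_j,m_{j+1})$, so that $z\ge0$. On $[m_1,b)$ define
\[
K(m)=\int_m^b(1+\eta z)f,\qquad y(m)=1-\frac{K(m)}{mf(m)}.
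\]
Then $w_j-w_{j-1}=\Delta_jm_jy(m_j)$ for all $j$.
\end{lemma}

\begin{proof}
Suppose that tier $n$ is unused. Replace the cutoffs equal to $b$ by a number $v$ close to $b$. This moves the types above $v$ to tier $n$, which is feasible for $v$ close enough to $b$. If they come from another tier, $\pi$ rises and $\sum_j\nu_j$ falls. If no tier was used, the objective rises by $\bF(v)(p_n-\delta p_n^{-\eta})>0$. So tier $n$ is used, and all functions are continuously differentiable near $\bm$.

We apply the Fritz John conditions (Bertsekas, 1999, Section 3.3). For a $C^1$ problem with inequality constraints over a convex set, they give nonnegative multipliers on the objective and the constraints, not all zero, that satisfy complementary slackness and make the Lagrangian first-order optimal on the set. Let $\xi\in\{0,1\}$ multiply the objective, $\lambda_j$ the capacity constraints, $\mu_0$ the constraint $m_1\ge m^*$, and $\mu_j$ the constraint $m_j\le m_{j+1}$, with $\mu_n=0$. Put $\omega_0=0$ and $\omega_j=(\lambda_j+\xi\delta)p_j^{-\eta}$. Differentiating in $m_i$ gives
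\[
\xi\Delta_iR'(m_i)+f(m_i)(\omega_i-\omega_{i-1})+\eta\Delta_i\sum_{j\ge i}\frac{D_j\omega_j}{p_j}+\mu_{i-1}-\mu_i=0.
\]
Set $w_0=-\mu_0/f(m_1)$ and $w_j=\omega_j-\mu_j/f(m_j)$. If $j\ge1$ and $\mu_j>0$, then $m_j=m_{j+1}$ and $D_j=0$. Hence
\begin{equation}\label{foc}
f(m_i)(w_i-w_{i-1})=\Delta_i\Big(-\xi R'(m_i)-\eta\sum_{j\ge i}D_jz_j\Big).
\end{equation}
If $\xi=0$, then $0\ge w_0\ge\dots\ge w_n=\omega_n\ge0$, so all $w_j$ vanish. Used tiers have $\mu_j=0$ and unused tiers have $\lambda_j=0$, so all multipliers vanish, which is impossible. Thus $\xi=1$, and (a) and (b) follow. Since $-R'=mf-\bF$, we have
\begin{equation}\label{yid}
mf(m)y(m)=-R'(m)-\eta\int_m^bzf,
\end{equation}
so \eqref{foc} is (c).
\end{proof}

We compare $y$ with a function that depends only on $F$ and $\eta$. Define
\[
\bar K(m)=(1+\eta)m^\eta\int_m^bf(t)t^{-\eta}\,dt,\qquad \bar y(m)=1-\frac{\bar K(m)}{mf(m)}.
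\]
Then $g=1-\bar y^+$, $0<\bar K\le(1+\eta)\bF$, and $\bar K'=-(1+\eta\bar y)f$. So $\bar K$ and $\bar y$ satisfy the relations of Lemma \ref{l1}(c) and \eqref{yid} with $z=\bar y$. When $f$ is differentiable, differentiation gives, away from the jumps of $z$,
\begin{equation}\label{ode}
my'=2+\eta z-y-e(1-y),\qquad m\bar y'=2+(\eta-1)\bar y-e(1-\bar y).
\end{equation}
Under \eqref{S} the second equation gives $\bar y'\ge0$ wherever $\bar y>0$. Once $\bar y$ is positive, it is therefore nondecreasing from then on.

\begin{lemma}\label{l2}
Assume the hypotheses of Theorem \ref{t3} and Lemma \ref{l1}, with $\delta>0$. Let $k$ be the lowest used tier. Then $\lambda_j>0$ for all $j>k$, and there is a convex function $W\ge0$ on $[0,Q_n]$ with $W(Q_j)=\lambda_j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
\step1 \emph{How $z$ moves.} We have $m_1=\dots=m_k$, so $p_k=Q_km_k$ and $w_k=w_0+Q_km_ky(m_k)$. By (b), $0<z(m_k)\le y(m_k)$. For $j>k$, (c) gives
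\begin{equation}\label{avg}
p_jz_j=p_{j-1}z_{j-1}+(p_j-p_{j-1})y(m_j).
\end{equation}
Hence at every jump, $z(m)$ lies between $z(m-)$ and $y(m)$.

Steps 2 and 3 prove that
\begin{equation}\label{claim}
z\le y\quad\text{and}\quad my(m)\text{ is nondecreasing on }[m_k,b).
\end{equation}

\step2 \emph{The convex case.} By \eqref{yid}, $y/(1-y)=(-R'-\eta\int_m^bzf)/K$. The numerator is positive at $m_k$ and nondecreasing. The denominator is positive and decreasing. So $y$ is positive and increasing, and Step 1 gives \eqref{claim}.

\step3 \emph{The case \eqref{S}.} We first show that $y\ge\bar y$. Let $E=K-\bar K$. Then $E'=\eta f(\bar y-z)$ and $E(b-)=0$, and $E>0$ exactly where $y<\bar y$.

Suppose that $E$ is positive somewhere. Then there is a point $v$ with $E(v)>0$ and $z(v)<\bar y(v)$. Indeed, if $E(m_k)>0$ take $v=m_k$, and otherwise take a point where both $E$ and $E'$ are positive. Since $z\ge0$, we have $\bar y(v)>0$, so $\bar y$ is nondecreasing after $v$. As long as $E>0$, jumps move $z$ toward $y<\bar y$. So $z<\bar y$ persists and $E$ keeps increasing. This contradicts $E(b-)=0$.

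Next, wherever $y<0$ we have $\bar y<0$, so $g=1$ and $e\le2$. There \eqref{ode} gives $my'\ge y$, that is, $(y/m)'\ge0$. Since $y(m_k)>0$, the function $y$ never becomes negative. Hence $\bar y^+\le y<1$.

The inequality $e(1-t)\le2-(1-\eta)^+t$ is affine in $t$. It holds at $t=\bar y^+$ by \eqref{S}, and it holds at $t=1$. So it holds at $t=y$, and \eqref{ode} yields
\[
my'\ge\eta z-\min\{1,\eta\}\,y\ge\eta(z-y),\qquad (my)'=2+\eta z-e(1-y)\ge0.
\]
The first inequality says that $m^\eta(y-z)$ is nondecreasing between jumps. Jumps preserve $z\le y$ by Step 1. This proves \eqref{claim}.

\step4 \emph{Convexity.} Let $P$ and $w$ be the piecewise linear functions on $[0,Q_n]$ that interpolate the $p_j$ and the $w_j$, with $p_0=0$. Their slopes $m_j$ and $m_jy(m_j)$ are positive and nondecreasing in $j$.

The ratio $w/P$ is also nondecreasing. On $(0,Q_k]$ this follows from $w_0\le0$. On $[Q_{j-1},Q_j]$ with $j>k$ it follows from $z_{j-1}\le y(m_j)$. To see this inequality, let $i$ be the last used tier before $j$. Then $z_i=z(m_j-)\le y(m_j)$ by \eqref{claim}, and \eqref{avg} preserves the bound across the unused tiers in between.

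Let $U=P^\eta w^+$. Where $w>0$, the derivative
\[
U'=P^\eta\,(w'+\eta P'w/P)
\]
is positive and nondecreasing. So $U$ is convex, and so is $W=(U-\delta)^+$. Used tiers have $U(Q_j)=\lambda_j+\delta$. Unused tiers have $\lambda_j=0$ and $U(Q_j)\le\delta$. Thus $W(Q_j)=\lambda_j$. Finally, $U(Q_j)>U(Q_k)\ge\delta$ for $j>k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\step1 \emph{$V(\gamma c)\ge\gamma V(c)$ for $0<\gamma\le1$.} Raise the cutoffs so that each $\bF(m_j)$ is multiplied by $\gamma$. Every demand is multiplied by $\gamma$ and no price falls.

\step2 \emph{Pooling does not help.} Fix a randomized structure, and let the grid consist of its tier qualities and the class qualities. Let $c^0$ be the capacity vector of the tiers and $c^1$ that of the classes. For convex $W\ge0$, Jensen's inequality gives
\begin{equation}\label{jen}
\sum_jW(Q_j)c^0_j\le\sum_jW(Q_j)c^1_j.
\end{equation}
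Fix $\tau_0\in(0,1)$ and a small $\delta>0$. Consider \eqref{P} with $T=[\tau_0,1]$, $c(\tau)=(1-\tau)c^0+\tau c^1$ and $\ell(\tau)=\delta\tau$.

If a solution had $\tau<1$, all capacities would be positive. By Lemma \ref{l2} and \eqref{jen}, the function $\ell+\sum_j\lambda_jc_j$ would have slope at least $\delta$, contradicting Lemma \ref{l1}(a). So $\tau=1$. Comparing with $\tau_0$ and letting $\delta\to0$ gives
\[
V(c^1)\ge V(c(\tau_0))\ge(1-\tau_0)V(c^0),
\]
where the last inequality uses Step 1. Letting $\tau_0\to0$ shows that $V(c^1)$ is the optimal revenue.

\step3 \emph{Thresholds.} Consider \eqref{P} on the grid of class qualities, with $c=(s_1,\dots,s_l)$, $\ell=0$ and small $\delta>0$. By Lemma \ref{l2}, a solution has $\nu_j=0$ for $j<k$ and $\nu_j=s_j$ for $j>k$. Let $\delta\to0$ along a sequence on which $k$ is constant and the cutoffs converge. The limit attains $V(c)$ and is a threshold policy. This proves (i).

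\step4 \emph{$R'<0$ on $(m^*,b)$.} In the convex case this holds because $m^*$ is the only maximizer. Under \eqref{S}, the set $\{\bar y>0\}$ is a possibly empty final interval, and on it $-R'=mf\bar y+\eta\int_m^b\bar yf>0$. Before this interval $e\le2$, so the first argument applies.

\step5 \emph{Proof of (ii).} By \eqref{rev} no menu earns more than $q_lR(m^*)$, and under \eqref{top} the class $A_l$ alone earns this amount. Now suppose that \eqref{top} fails and that a single tier is optimal. Let it have quality $Q$, capacity $S$, cutoff $m\ge m^*$ and price $p=Qm$. We find a strict improvement in each of three cases.

\emph{Case 1: the tier contains no part of $A_l$.} Add $A_l$ as a second tier, as at the start of the proof of Lemma \ref{l1}.

\emph{Case 2: it contains part of $A_l$, and $Q<q_l$.} Fix $\kappa\in(1,b/m)$ and a small $r>0$ with $(1+r\kappa)^\eta>1+\eta r$. Split off a tier of capacity $\varepsilon$ and quality $(1+r)Q$. The remainder has quality $Q'=Q(1-\varepsilon r/(S-\varepsilon))$. Use the cutoffs $m$ and $v$, where $\bF(v)=\varepsilon p^\eta(1+r\kappa)^\eta$.

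For small $\varepsilon$ we have $v>\kappa m$. So the upper price is at least $p(1+r\kappa)$, and upper supply covers demand. The lower tier has supply $p^\eta(S-\varepsilon(1+\eta r))+o(\varepsilon)$ and demand at most $p^\eta(S-\varepsilon(1+r\kappa)^\eta)$, so it is also feasible. Using $R(m)\le mSp^\eta$, revenue changes by at least
\[
rQR(v)-(Q-Q')R(m)\ge\varepsilon rp^{1+\eta}(\kappa-1)+o(\varepsilon)>0.
\]

\emph{Case 3: $Q=q_l$.} Then $m>m^*$, because \eqref{top} fails. Add $A_{l-1}$ with cutoff $m-\varepsilon$, and raise the top cutoff by $\gamma\varepsilon q_{l-1}/(q_l-q_{l-1})$, where $\gamma<1$. The top price falls by $(1-\gamma)q_{l-1}\varepsilon$. Top demand falls at a rate in $\varepsilon$ that stays bounded away from zero as $\gamma\uparrow1$. So the change is feasible for $\gamma$ close to $1$ and $\varepsilon$ small. Revenue changes by $-(1-\gamma)q_{l-1}R'(m)\varepsilon+o(\varepsilon)$, which is positive by Step 4.
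\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The first claim holds because clearing policies are feasible in the demand-constrained market. For the second, let $p_j$ and $m_j$ be the prices and cutoffs of the optimal threshold policy, and use primes for the structure without $A_k$. Given $m'_{k+1}$, define the later cutoffs recursively by $F(m'_{j+1})=F(m'_j)+s_j(p'_j)^\eta$.

At $m'_{k+1}=p_{k+1}/q_{k+1}$, induction gives $m'_j<m_j$ and $p'_j\le p_j$, so $F(m'_l)+s_l(p'_l)^\eta<1$. All these quantities increase continuously with $m'_{k+1}$. The last sum reaches one before any earlier sum does, and at that point the market clears.

We claim that $p'_j\ge p_j$ for all $j>k$. Otherwise choose $j$ to minimize $p'_j-p_j<0$. Then $m'_j\le m_j$ and $m'_{j+1}\ge m_{j+1}$. So demand for class $j$ has weakly risen while its supply has fallen, which is impossible. The new revenue is therefore at least $\sum_{j>k}s_jp_j^{1+\eta}$. The old revenue is at most $\sum_{j\ge k}s_jp_j^{1+\eta}$, and $p_k$ is the lowest price in this sum.
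\end{proof}

\subsection{Proofs of Section \ref{s5}: Necessity}

A \emph{chain} is a list $m^*<v_1<\dots<v_N<v_{N+1}=b$ with $N\ge0$. Put $X_j=F(v_{j+1})-F(v_j)$ and $J_{N+1}=0$, and define $J_N,\dots,J_1$ by the linear equations
\begin{equation}\label{chain}
J_j=J_{j+1}+\eta X_j\,\frac{-R'(v_j)-J_j}{v_jf(v_j)}.
\end{equation}
The chain is \emph{admissible} if $-R'(m)>J_{j+1}$ whenever $j\le N$, $m\in[v_j,v_{j+1}]$ and $m<b$. For a number $J$ write
\[
\psi_J(m)=\frac{-R'(m)-J}{f(m)}=m-\frac{\bF(m)+J}{f(m)}.
\]

\begin{lemma}\label{l3}
Assume the hypotheses of Theorem \ref{t4}. For every admissible chain there is $u\in[m^*,v_1]$ such that $\psi_{J_1}$ is nondecreasing on $(u,v_1)$, and either $u=m^*$ or $\psi_{J_1}(u)\le0$. If $N=0$, then $u=m^*$.
\end{lemma}

\begin{proof}
Fix $h>0$ and an integer $L$ with $Lh(m^*)^\eta>1$. For small $\varepsilon>0$ consider the following market. There are $L$ \emph{low} classes, with qualities $1+i\varepsilon$ and capacity $h$ each. There are $N$ \emph{high} classes, with qualities $\varepsilon^{-j}$ and capacities $X_j(\varepsilon^{-j}v_j)^{-\eta}$. Let $\bm$ attain $V(s)$ on the grid of class qualities. By hypothesis no policy earns more.

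For each interior class $i$, the platform can move a small capacity $\tau_i\ge0$ into tier $i$ from the two neighboring classes, in proportions whose average quality is $q_i$. So $\bm$ and $\tau=0$ solve an instance of \eqref{P} with $\delta=0$ and $\ell=0$. We use the notation of Lemma \ref{l1}. Its part (a) says that
\begin{equation}\label{cvx}
\lambda_i\text{ is a convex function of }q_i.
\end{equation}
Let $\varepsilon\to0$ along a sequence on which the cutoffs converge and the set of used classes is constant.

\step1 \emph{Bounds.} Let $n$ be the top class. If its capacity constraint binds, then $\bF(m_n)\ge s_n(q_nm^*)^\eta$, which is bounded away from zero. Suppose instead that it is slack and $m_n>m^*$. Then $w_n=0$. Let $i$ be the previous used class, or $i=0$ if there is none. In both cases $w_i\ge0$, so (c) gives $y(m_n)\le0$, that is, $m_nf(m_n)\le\bF(m_n)$.

By \eqref{tail}, all cutoffs therefore stay in a compact subset of $[m^*,b)$. Since $y<1$, we have $w_i\le p_i$ and $0\le z\le1$. Hence the numbers $y(m_i)$ are bounded.

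\step2 \emph{High classes.} Write $\tilde m_j,\tilde z_j,\tilde D_j$ for the cutoff, ratio and demand of high class $j$, and put $\tilde m_{N+1}=b$. We show by downward induction that $\tilde m_j\to v_j$ and $\eta\sum_{i\ge j}\tilde D_i\tilde z_i\to J_j$.

Let $v=\lim\tilde m_j$. The price of the class is $\varepsilon^{-j}(v+o(1))$, so its capacity constraint gives
\[
F(v_{j+1})-F(v)\le X_j(v/v_j)^\eta.
\]
Thus $v\ge v_j>m^*$. Consequently, either $w_0=0$ or some lower class is used. By Step 1, in both cases the values of $w$ and $p$ at the preceding class are $o(\varepsilon^{-j})$. Part (c) of Lemma \ref{l1} now gives $\tilde z_j-y(\tilde m_j)\to0$.

If $v>v_j$, the capacity constraint is slack for small $\varepsilon$, so $\tilde z_j\le0$ and $\tilde D_j\tilde z_j=0$. By \eqref{yid}, $y(\tilde m_j)\to(-R'(v)-J_{j+1})/(vf(v))$, which is positive by admissibility. This is a contradiction, so $v=v_j$. Then \eqref{yid} shows that every limit point of $\eta\sum_{i\ge j}\tilde D_i\tilde z_i$ solves \eqref{chain}, which completes the induction.

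\step3 \emph{Low classes.} Their total supply exceeds one, so one of them is slack and has $w_i\le0$. By (c), $w_i$ varies by $O(\varepsilon)$ over the low classes. So $w_i\le O(\varepsilon)$ for all of them, and $w_i=O(\varepsilon)$ for the used ones. By \eqref{yid} and Step 2, $m_iy(m_i)-\psi_{J_1}(m_i)\to0$ for every low class.

Let $u=\lim m_1$. All low prices tend to $u$. If $u>m^*$, then $w_0=0$ and $w_1=q_1m_1y(m_1)$, so $\psi_{J_1}(u)\le0$. If $N=0$, revenue is $R(m_1)+O(\varepsilon)$. Spreading the types above $m^*$ evenly over the classes is feasible and earns at least $R(m^*)$, so $u=m^*$.

Let $i<i'$ be consecutive used low classes. Then $w_{i'}-w_i=(q_{i'}-q_i)m_{i'}y(m_{i'})$, and $\lambda=p^\eta w$ at both classes. Hence
\[
\frac{\lambda_{i'}-\lambda_i}{q_{i'}-q_i}=u^\eta\psi_{J_1}(m_{i'})+o(1).
\]
Let $u=u_1\le\dots\le u_r$ be the limiting cutoffs of the used low classes, and put $u_{r+1}=v_1$. By \eqref{cvx},
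\[
\psi_{J_1}(u_2)\le\dots\le\psi_{J_1}(u_r).
\]
The capacity constraints give $F(u_{i+1})-F(u_i)\le hu^\eta$.

Finally let $h\to0$ along a sequence on which $u$ converges. The points $u_i$ become dense between the limit and $v_1$, and the lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
\step1 \emph{$R'<0$ on $(m^*,b)$.} Lemma \ref{l3} with $N=0$ shows that $\psi_0=-R'/f$ is nondecreasing on $(m^*,b)$. We have $\psi_0(m^*)\ge0$. A zero of $\psi_0$ at some $m>m^*$ would make $R$ constant on $[m^*,m]$, contradicting the uniqueness of $m^*$.

\step2 \emph{Constructing chains.} Let $\bar J=\bar K-\bF=\eta\int_m^b\bar yf$. Then
\begin{equation}\label{jode}
-R'-\bar J=mf\bar y,\qquad \bar J'=-\frac\eta m(-R'-\bar J).
\end{equation}
By \eqref{tail}, $\bar y\to1$ at $b$. Let $v_0\ge m^*$ be the smallest number such that $\bar y>0$ on $(v_0,b)$. On this interval $\bar J$ decreases strictly to zero, and $\bar J\le\eta\bF$. Fix $v\in(v_0,b)$. We claim that there are admissible chains with $v_1=v$ and $J_1$ arbitrarily close to $\bar J(v)$.

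Take $v_N=v'$ close to $b$. By Step 1 and \eqref{chain}, $0<J_N<\eta\bF(v')$. The solution of the differential equation in \eqref{jode} through $(v',J_N)$ differs from $\bar J$ by a multiple of $m^\eta$. It is thus within $\eta\bF(v')$ of $\bar J$ on $[v,v']$. The function $mf\bar y$ is positive on $[v,b)$, and it exceeds $\eta\bF$ near $b$ by \eqref{tail}. So for $v'$ close enough to $b$, this solution lies strictly below $-R'$ on $[v,v']$.

Now subdivide $[v,v']$ finely. Since $X_j/f(v_j)=(v_{j+1}-v_j)(1+o(1))$ uniformly, \eqref{chain} is an implicit Euler scheme for this linear equation, and it converges uniformly. Fine subdivisions are therefore admissible. Letting $v'\uparrow b$ proves the claim.

Combining the claim with Lemma \ref{l3} gives the following property.
\begin{quote}
$(\ast)$ If $v\in(v_0,b)$, $J=\bar J(v)$, $m^*<t<v$, and $\psi_J>0$ on $[t,v]$, then $\psi_J$ is nondecreasing on $[t,v]$.
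\end{quote}
Indeed, for $J_1$ close to $J$ the function $\psi_{J_1}$ is also positive on $[t,v]$, so the number $u$ of the lemma is smaller than $t$.

\step3 \emph{Condition \eqref{N} above $v_0$.} For $v\in(v_0,b)$ and $J=\bar J(v)$ we have $\psi_J(v)=v\bar y(v)>0$. By $(\ast)$,
\[
0\le\psi_J'(v)=2+\frac{\bar K(v)f'(v)}{f(v)^2}=2-e(v)g(v).
\]

\step4 \emph{Condition \eqref{N} below $v_0$.} Suppose that $v_0>m^*$, so that $-R'(v_0)=\bar J(v_0)$. We show that $-R'$ is nondecreasing on $(m^*,v_0]$. This gives $e\le2$ there, and hence \eqref{N}.

If not, there are $m^*<t<t'\le v_0$ such that the minimum $J^*$ of $-R'$ on $[t,v_0]$ is attained at $t'$ and is smaller than $-R'(t)$. By Step 1, $0<J^*\le\bar J(v_0)$. Every $J\in(0,J^*)$ equals $\bar J(v)$ for some $v>v_0$. The function $\psi_J$ is positive on $[t,v_0]$ by the choice of $J^*$. It is positive on $(v_0,v]$ because $-R'>\bar J\ge J$ there. By $(\ast)$, $\psi_J(t)\le\psi_J(t')$. Letting $J\uparrow J^*$ gives $0<\psi_{J^*}(t)\le\psi_{J^*}(t')=0$, a contradiction.

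Condition \eqref{N} extends to $m^*$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
(i) For $\eta\ge1$ conditions \eqref{N} and \eqref{S} coincide. Apply Theorems \ref{t3} and \ref{t4}.

(ii) Sufficiency is Theorem \ref{t3}. As $\eta\to\infty$, the kernel $(1+\eta)t^{-\eta}$ concentrates at $t=1$ and its mass tends to one, so $g(m)\to1$. Hence \eqref{N} for all $\eta$ implies $e\le2$.

(iii) For $\eta\le1$, condition \eqref{S} reads $(e+\eta-1)g\le1+\eta$. This is clear where $e\le2$. Where $e>2$, monotonicity of $e$ gives $f(mt)\le f(m)t^{-e(m)}$ for $t\ge1$, so $g\le(1+\eta)/(e+\eta-1)$.

(iv) If thresholds suffice, then \eqref{N} and \eqref{ode} give $m\bar y'\ge(\eta-1)\bar y$ on $(v_0,\infty)$. For $\eta>1$ this makes $\bar y$ unbounded, whereas $\bar y<1$.
\end{proof}

\end{document}
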